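\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Maintheorem}{Theorem}
\renewcommand{\theMaintheorem}{\Alph{Maintheorem}}
\newtheorem{Maincorollary}[Maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\renewcommand{\d}{\,\mathsf{d}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Ratner's theorem along non-polynomial sequences}
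\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend equidistribution along Hardy field sequences from nilmanifolds to
finite volume homogeneous spaces, for generic sequences of any prescribed
polynomial growth. Let $\nu(t)=t+t\sum_{j\geq1}\omega_j(\log t)^{-j}$. We show
that for almost every choice of the coefficients, \emph{every} orbit of
\emph{every} unipotent flow on a given space equidistributes in its closure at
the times $\nu(n)^c$, for all $c>0$ at once. The same holds for polynomial
trajectories, and with $n$ restricted to the primes. For dense orbits of weakly
mixing flows and $c>1$, the set of $n$ at which an open set is visited is thick.

A second argument applies to all sequences that grow more slowly than lacunary
ones. It gives, for example, Hardy field sequences asymptotic to $e^{\sqrt n}$
or to $e^{n/\log\log n}$ along which every horocycle orbit on a compact surface
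equidistributes with respect to Riesz means. We also show that the theorem on
polynomial trajectories is false at integer times.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a closed subgroup of $\SL_d(\R)$, let $\Gamma$ be a lattice in $G$ and
put $X=G/\Gamma$. Ratner \cite{Ratner91} proved that every orbit of a unipotent
one-parameter subgroup $(u_t)$ of $G$ is equidistributed in its closure, and that
this closure is a closed orbit of a subgroup. Shah extended her theorem to
\emph{polynomial curves}, meaning maps $P\colon\R\to G$ with $P(0)=I$ whose matrix
entries are polynomials.

\begin{Theorem}[Ratner \cite{Ratner91}, Shah \cite{Shah94}]\label{thm_shah}
For any polynomial curve $P$ and any $x\in X$ there is a closed subgroup
$H\subset G$ such that $\overline{P(\R)x}=Hx$, the orbit $Hx$ carries an
$H$-invariant probability measure $\mu_{P,x}$, and
\[
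\lim_{T\to\infty}\frac1T\int_0^TF(P(t)x)\d t=\int F\d\mu_{P,x}
\qquad\text{for all }F\in C_c(X).
\]
\end{Theorem}

It is natural to ask whether this persists when the orbit is observed only at a
sparse sequence of times. On nilmanifolds there is a satisfactory theory for times
coming from a Hardy field. It was developed by Boshernitzan \cite{Boshernitzan94}
for tori, and by Frantzikinakis \cite{Frantzikinakis09}, Bergelson, Moreira and
Richter \cite{BMR20}, and Richter \cite{Richter23} in general. It underlies the
recurrence theorems of \cite{BMR20,BMR24}, according to which return times along
non-polynomial sequences form \emph{thick} sets, that is, sets containing
arbitrarily long intervals.

Much less is known beyond nilmanifolds. Conjectures of Shah and Margulis predict
that non-periodic horocycle orbits equidistribute at the times $n^c$, for any
$c>0$, and at prime times. Venkatesh \cite{Venkatesh10} treated $n^c$ on compact
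surfaces for $c$ slightly larger than $1$. The range was improved in
\cite{TV15,FFT16}, and non-compact surfaces were treated in \cite{Streck23}, again
for $c$ close to $1$. On non-compact surfaces, Kanigowski and Radziwi\l\l\
\cite{KR25} obtained density for $1<c<2$. For large $c$ there are bounds on the
dimension of the set of exceptional points \cite{Katz21}; for prime times, see
\cite{SU15}.

In this paper we prove the predicted equidistribution on every such space $X$,
for every point and at every degree of sparsity, after a generic deformation of
the time variable inside a Hardy field.

\begin{Definition}\label{def_nu}
Fix $\theta\in(0,1]$, and give $\Omega=[-1,1]^\N$ the product of the uniform
probability measures. For $\omega\in\Omega$ let
\[
\nu(t)=\nu_\omega(t)\coloneqq t+t^\theta\sum_{j=1}^\infty\frac{\omega_j}{(\log t)^j}
\qquad(t\geq e^3),
\]
and let $\nu(t)=t$ for $t<e^3$.
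\end{Definition}

We have $|\nu(t)-t|\leq t^\theta/2$, $\nu(t)/t\to1$ and $\nu'(t)\to1$. The germ of
$\nu$ is definable in the o-minimal structure $\R_{\mathrm{an},\exp}$
\cite{DMM94}, so it lies in a Hardy field. In particular, for non-integer $c>0$
the sequence $\nu(n)^c\sim n^c$ belongs to the class $\mathcal F$ of \cite{BMR20},
by \cite[Lemma A.1]{BMR20}.

\begin{Definition}
A curve $g\colon[t_0,\infty)\to G$ is \emph{tame} if its entries grow at most
polynomially and are definable, with real parameters, in
$\R_{\exp}=(\R,+,\cdot,\exp)$.
\end{Definition}

For instance, the entries may be any \emph{logarithmico-exponential} functions of
polynomial growth. These are the functions built from $t$ and real constants by
arithmetic operations, $\exp$ and $\log$. In all averages below we ignore the
bounded range in which a term is undefined.

Our first main result states that sampling at the times $\nu(n)$ gives the same
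statistics as continuous time.

\begin{Maintheorem}\label{thm_A}
Let $G\subset\SL_d(\R)$ and $\Gamma\subset G$ be closed subgroups, and let
$X=G/\Gamma$. Let $S=\N$ or, if $\theta>2/3$, let $S$ be either $\N$ or the set of
primes. Then almost every $\omega\in\Omega$ has the following property: for every
tame curve $g$, every $x\in X$ and every $F\in C_c(X)$,
\[
\lim_{M\to\infty}\Bigg(\frac1{|S\cap[1,M]|}\sum_{n\in S\cap[1,M]}F\big(g(\nu(n))x\big)
-\frac1M\int_0^MF\big(g(t)x\big)\d t\Bigg)=0.
\]
\end{Maintheorem}

The order of the quantifiers is the point of the theorem. The sequence is chosen
first, and there are no exceptional curves or points. One sequence serves any
countable family of spaces, such as all the spaces $\SL_d(\R)/\SL_d(\Z)$. Together
with Theorem \ref{thm_shah} this gives the following.

\begin{Maincorollary}\label{cor_B}
Let $\Gamma$ be a lattice in $G$ and let $S$ be as in Theorem \ref{thm_A}. For
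almost every $\omega$, the following hold for all $x\in X$ and all
logarithmico-exponential $f$ such that $t^{\delta}\leq f(t)\leq t^{1/\delta}$ for
some $\delta>0$ and all large $t$.
\begin{enumerate}
\item For every polynomial curve $P$, the sequence
$\big(P(f(\nu(n)))x\big)_{n\in S}$ is equidistributed with respect to $\mu_{P,x}$.
\item For every unipotent one-parameter subgroup $(u_t)$, the sequence
$\big(u_{\lfloor f(\nu(n))\rfloor}x\big)_{n\in S}$ has the same limit distribution
as $(u_nx)_{n\in\N}$.
\end{enumerate}
\end{Maincorollary}

\begin{Remark}
We do not settle the conjectures of Shah and Margulis, which concern horocycle
flows and the single parameter $\omega=0$. In the generality of Corollary
\ref{cor_B}, however, some deformation is necessary. In Appendix \ref{sec_app} we
give a polynomial curve for which part (1) fails when $\omega=0$ and $f(t)=t$.
\end{Remark}

Our second main result concerns the pattern $f(n),\dots,f(n+k)$ studied in
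\cite{BMR20}. It shows that thickness occurs along individual orbits.

\begin{Maintheorem}\label{thm_C}
Let $\Gamma$ be a lattice in $G$ and let $\mu$ be the $G$-invariant probability
measure on $X$. For almost every $\omega$ the following holds. Let $(u_t)$ be a
unipotent flow that is weakly mixing on $(X,\mu)$, let $x$ have a dense orbit, let
$c>2-\theta$ and put $f=\nu^c$. Then for every $k\in\N$ the sequence
\[
\big(u_{f(n)}x,\ u_{f(n+1)}x,\ \dots,\ u_{f(n+k)}x\big)_{n\in\N}
\]
is equidistributed with respect to $\mu^{\otimes(k+1)}$. In particular,
$\{n\in\N:u_{f(n)}x\in U\}$ is thick for every non-empty open set $U\subset X$.
\end{Maintheorem}

We turn to faster growth. Here even the circle is difficult. Vinogradov's method
reaches $\exp((\log n)^{c})$ for $c<3/2$ \cite{Karatsuba71}; see \cite{DMW26} for
recent ergodic theorems along sequences of intermediate growth. At the other end,
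a lacunary sequence always has a non-zero real multiple that is not dense modulo
$1$ \cite{Pollington79}. Call an increasing sequence $\tau_n\to\infty$ of positive
reals \emph{sublacunary} if $\tau_{n+1}/\tau_n\to1$. Following \cite{BMR20} we use
Riesz means, with the weight
\[
W(n)\coloneqq\log\tau_n,\qquad \Delta W(n)\coloneqq W(n+1)-W(n).
\]

\begin{Maintheorem}\label{thm_D}
Let $\theta=1$ and let $X$ be as in Theorem \ref{thm_A}. Let $(u_t)$ be a
unipotent one-parameter subgroup of $G$ and let $(\tau_n)$ be sublacunary. Then
for almost every $\omega$ and every $x\in X$, all weak$^*$ limit points of
\[
\lambda_{N,x}\coloneqq\frac1{W(N)}\sum_{n<N}\Delta W(n)\,\delta_{u_{\nu(\tau_n)}x}
\]
are invariant under $(u_t)$.
\end{Maintheorem}

\begin{Maincorollary}\label{cor_E}
Let $\theta=1$, let $(\tau_n)$ be sublacunary, and let $(u_t)$ be the horocycle
flow on a compact quotient $(X,\mu)$ of $\SL_2(\R)$ by a lattice.
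\begin{enumerate}
\item For almost every $\omega$ we have $\lambda_{N,x}\to\mu$ for every $x\in X$.
\item There is an absolute constant $r$ such that, for almost every
$(\omega_1,\dots,\omega_r)\in[-1,1]^r$ and with $\omega_j=0$ for $j>r$, the set
$\{u_{\nu(\tau_n)}x:n\in\N\}$ is dense for every $x\in X$.
\item For almost every $\omega$ and every unitary operator $V$, the averages
$\frac1{W(N)}\sum_{n<N}\Delta W(n)V^{\lfloor\nu(\tau_n)\rfloor}$ converge strongly
to the orthogonal projection onto the $V$-invariant vectors.
\end{enumerate}
\end{Maincorollary}

If $\tau$ is logarithmico-exponential, say $\tau_n=e^{n/\log\log n}$, then
$\nu(\tau_n)\sim\tau_n$ is again a Hardy field sequence. In part (2) the number of
parameters does not depend on the growth. For example, that part applies to almost
every sequence of the form
$e^{\sqrt n}\big(1+\omega_1n^{-1/2}+\dots+\omega_rn^{-r/2}\big)$.

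\begin{Remark}
Metric equidistribution theorems go back to Weyl and Koksma \cite{Koksma35}, and
ergodic theorems along sequences with independent random terms to Boshernitzan
\cite{Boshernitzan83} and Bourgain \cite{Bourgain88}. Our sequences are far from
independent: $\nu(n)^c$ is within $o(1)$ of a polynomial of bounded degree on
intervals of polynomial length. The substitute for independence is Lemma
\ref{lem_main}. Its passage to separated intervals is modelled on the broad--narrow
dichotomy of Bourgain and Guth \cite{BG11}. The count over many scales in Section
\ref{sec_subexp} is in the spirit of the Erd\H{o}s--Kahane argument \cite{PSS00}.
Continuous averages along o-minimal curves, to which Theorem \ref{thm_A} reduces
the discrete ones, are studied in \cite{BSX24}.
\end{Remark}

\medskip\noindent\textit{\textbf{Organization of the paper.}}
Section \ref{sec_ld} contains the large deviation estimate on which all the proofs
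rest. In Section \ref{sec_poly} we apply it once on each dyadic interval, and prove
Theorem \ref{thm_A}, Corollary \ref{cor_B} and Theorem \ref{thm_C}. In Section
\ref{sec_subexp} we iterate it across scales, and prove Theorem \ref{thm_D} and
Corollary \ref{cor_E}. Appendix \ref{sec_app} contains the counterexample at
integer times.

Throughout, $\|\cdot\|$ is the operator norm on matrices. We use repeatedly that
for $F\in C_c(X)$,
\begin{equation}\label{eq_uc}
\sup_{x\in X}|F(bx)-F(x)|\to0\qquad\text{as }b\to I\text{ in }G.
\end{equation}

\section{A large deviation estimate for polynomial perturbations}\label{sec_ld}

We identify a real polynomial $Q$ of degree less than $r$ with its coefficient
vector in $\R^r$, and write $|Q|$ for the maximum norm of this vector. No
regularity is required of the functions $\Phi_s$ in the next lemma.

\begin{Lemma}\label{lem_main}
Let $k\geq0$ and $m\geq1$ be integers, let $r=2m(k+1)$ and let
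$\epsilon,\rho\in(0,1]$. Let $\sigma$ be a finitely supported measure on $[0,1)$
such that
\begin{equation}\label{eq_sigma}
\sigma(J)\leq3|J|\qquad\text{for every interval $J$ of length }|J|\geq\rho.
\end{equation}
Suppose that for each $s$ in the support of $\sigma$ we are given
\begin{itemize}
\item a non-empty set $Z_s\subset[s,s+\rho]$ with at most $k+1$ elements;
\item a Borel function $\Phi_s\colon\R^{Z_s}\to[-1,1]$, which we apply to functions
on $[0,2]$ by restricting them to $Z_s$;
\item a function $h_s\in C^k[0,2]$ whose derivatives of orders $0,\dots,k$ are
bounded by $\rho^{2k+2}$.
\end{itemize}
Put $D_s(Q)\coloneqq\Phi_s(Q+h_s)-\Phi_s(Q)$. Then the set
\[
\Big\{Q\in[0,1]^r:\Big|\int_JD_s(Q)\d\sigma(s)\Big|>\epsilon
\text{ for some interval }J\Big\}
\]
has Lebesgue measure at most $C\rho^m$, where $C$ depends only on $k$, $m$ and
$\epsilon$.
\end{Lemma}

\begin{proof}
All constants $C$ in this proof depend only on $k,m,\epsilon$. Let
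$B=\lceil24m/\epsilon\rceil$. We may assume that $\rho\leq1/(2B)$. For
$1\leq b\leq B$ put
\[
J_b=\big[\tfrac{b-1}B,\tfrac bB\big),\qquad Y_b(Q)=\int_{J_b}D_s(Q)\d\sigma(s).
\]
Call $b$ \emph{large} if $|Y_b(Q)|>\epsilon/(2B)$. The integral of $|D_s|$ over any
$J_b$ is at most $6/B$. Hence, if at most $2m-2$ indices are large, the integral of
$D_s$ over any interval is at most $\epsilon/2+2m\cdot6/B\leq\epsilon$ in absolute
value. For $Q$ in the set to be estimated there are therefore $m$ large indices of
the same parity.

Fix distinct $b_1,\dots,b_m$ of the same parity, and a smooth compactly supported
$\psi\geq0$ on $\R^r$ that equals $1$ on $[0,1]^r$. By Markov's inequality it is
enough to prove that
\begin{equation}\label{eq_moment}
\int_{\R^r}\psi(Q)\prod_{j=1}^mY_{b_j}(Q)^2\d Q\leq C\rho^m.
\end{equation}
Expand the product as an integral over $s_j,s_j'\in J_{b_j}$, $1\leq j\leq m$. For
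a given choice of these points let $\mathcal J=\{j:|s_j-s_j'|\geq2\rho\}$. We claim
that
\begin{equation}\label{eq_claim}
\Big|\int\psi(Q)\prod_{j=1}^mD_{s_j}(Q)D_{s_j'}(Q)\d Q\Big|\leq C\rho^{|\mathcal J|}.
\end{equation}
By \eqref{eq_sigma}, the pairs with $|s-s'|<2\rho$ have
$\sigma\otimes\sigma$-measure at most $36\rho$. So the choices with a given
$\mathcal J$ have total measure at most $C\rho^{m-|\mathcal J|}$, and
\eqref{eq_claim} implies \eqref{eq_moment}.

To prove \eqref{eq_claim}, take $j\in\mathcal J$. Let $Z'$ be the union of the sets
$Z_{s_i}$ with $i\neq j$ and of all the sets $Z_{s_i'}$, and put
$\Pi(y)=\prod_{z\in Z'}(y-z)$. The points of $Z_{s_j'}$ are at distance at least
$\rho$ from $[s_j,s_j+\rho]$. All other points of $Z'$ are at distance at least
$1/(2B)$ from it. On this interval, the derivatives of $1/\Pi$ of orders at most
$k$ are thus bounded by $C\rho^{-2k-1}$, and those of $h_{s_j}/\Pi$ by $C\rho$.

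Let $R$ be the polynomial of degree less than $|Z_{s_j}|$ that agrees with
$h_{s_j}/\Pi$ on $Z_{s_j}$. Its coefficients in Newton's form are divided
differences of $h_{s_j}/\Pi$, so they are at most $C\rho$ by the mean value
theorem. The polynomial $Q_j\coloneqq\Pi R$ has degree at most
$(2m-1)(k+1)+k=r-1$ and satisfies
\[
Q_j=h_{s_j}\text{ on }Z_{s_j},\qquad Q_j=0\text{ on }Z',\qquad|Q_j|\leq C\rho.
\]

Write $\partial_v\Xi(Q)=\Xi(Q+v)-\Xi(Q)$. Then $D_{s_j}=\partial_{Q_j}\Phi_{s_j}$,
and translation by $Q_j$ does not change the values of $Q$ on the other $2m-1$
sets. Consequently
\[
\prod_{j=1}^mD_{s_j}D_{s_j'}=\Big(\prod_{j\in\mathcal J}\partial_{Q_j}\Big)\Xi,
\qquad\text{where}\quad
\Xi=\prod_{j\in\mathcal J}\Phi_{s_j}\prod_{j\notin\mathcal J}D_{s_j}\prod_{j=1}^mD_{s_j'}.
\]
We have $|\Xi|\leq4^m$. Moving the difference operators onto $\psi$, we bound the
left side of \eqref{eq_claim} by
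\[
4^m\Big\|\Big(\prod_{j\in\mathcal J}\partial_{-Q_j}\Big)\psi\Big\|_{L^1}
\leq C\prod_{j\in\mathcal J}|Q_j|\leq C\rho^{|\mathcal J|}.\qedhere
\]
\end{proof}

\section{Sequences of polynomial growth}\label{sec_poly}

\noindent\textit{\textbf{Outline of the proof:}}
By Lemma \ref{lem_main}, shifting the times $\nu(n)$, $N\leq n<2N$, changes a given
average appreciably only with probability smaller than any power of $N$. On this
range, a definable family of curves has only polynomially many members that can be
told apart. So the invariance under shifts holds for all of them simultaneously.
Averaging over the shift then turns the sum into an integral.

\medskip
In this section $N$ runs over the powers of $2$, $S$ is $\N$ or the set of primes,
and $S_N=S\cap[N,2N)$. We have
\begin{equation}\label{eq_short}
|S\cap J|=(1+o(1))\frac{|S_N|}N|J|
\end{equation}
uniformly for intervals $J\subset[N,2N]$ with $|J|\geq N^{2/3}$. For the primes this
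is Ingham's theorem \cite{Ingham37}. For $S=\N$ it holds as soon as $|J|\to\infty$.

\subsection{Invariance under shifts}

Let $k\geq0$ and $\delta\in(0,1]$. A \emph{test at scale $N$} is a family
$(\Phi_n,\alpha_n,\beta_n)_{n\in S_N}$, where $\Phi_n\colon\R^{k+1}\to[-1,1]$ is
Borel and $\alpha_n,\beta_n$ are real numbers with
\[
|\alpha_n|\leq N^{\theta-\delta},\qquad|\beta_n|\leq N^{\theta-1-\delta}.
\]
Its \emph{discrepancy} at $\omega$ is
\[
\max_J\frac1{|S_N|}\Bigg|\sum_{n\in S_N\cap J}
\Big[\Phi_n\big((\nu(n+i)+\alpha_n+i\beta_n)_{i=0}^k\big)
-\Phi_n\big((\nu(n+i))_{i=0}^k\big)\Big]\Bigg|,
\]
the maximum being taken over all intervals $J$.

\begin{Proposition}\label{prop_shift}
Let $A\geq1$, and for each $N$ let $\mathcal T_N$ be a set of at most $N^A$ tests at
scale $N$. Then for almost every $\omega$, the largest discrepancy of a test in
$\mathcal T_N$ tends to $0$ as $N\to\infty$.
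\end{Proposition}

\begin{proof}
Put $\rho=N^{-\delta/(2k+3)}$. Choose $m$ so that $\rho^m\leq N^{-A-1}$ and let
$r=2m(k+1)$. Fix $\omega_j$ for all $j>r$. For $v\in\R^r$, let $\nu_v$ be given by
the formula in Definition \ref{def_nu} with $(\omega_1,\dots,\omega_r)=v$. By the
Borel--Cantelli lemma, it suffices to show that for each $\epsilon\in(0,1]$, a
single test has discrepancy larger than $\epsilon$ only for a set of
$v\in[-1,1]^r$ of measure $O(\rho^m)$, uniformly in the test.

Define a linear isomorphism $Q\mapsto v(Q)$ of $\R^r$ by the identity
\[
\sum_{j=1}^rv_j(Q)z^{r-j}=(\log N)^{-r}Q(z-\log N).
\]
For large $N$ we have $|v(Q)|\leq|Q|$. Moreover, for any $v^0\in\R^r$,
\[
\nu_{v^0+v(Q)}(t)=\nu_{v^0}(t)+w(t)\,Q\big(\log(t/N)\big),\qquad
w(t)\coloneqq\frac{t^\theta}{(\log N)^r(\log t)^r}.
\]

We apply Lemma \ref{lem_main}, taking for $\sigma$ the uniform probability measure
on the points $s=\log(n/N)$, $n\in S_N$. Since $\rho\geq N^{-1/3}$, condition
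\eqref{eq_sigma} follows from \eqref{eq_short}. For $s=\log(n/N)$ let
\[
Z_s=\Big\{\log\frac{n+i}N:0\leq i\leq k\Big\},\qquad
h_s(y)=\frac{\alpha_n+\beta_n(Ne^y-n)}{w(Ne^y)},
\]
\[
\Phi_s(Q)=\Phi_n\Big(\Big(\nu_{v^0}(n+i)+w(n+i)\,Q\Big(\log\frac{n+i}N\Big)\Big)_{i=0}^k\Big).
\]
For large $N$ we have $Z_s\subset[s,s+\rho]$. The derivatives of $h_s$ of orders at
most $k$ are $O(N^{-\delta}(\log N)^{2r})$ on $[0,2]$, hence at most $\rho^{2k+2}$.
Adding $h_s$ to $Q$ adds exactly $\alpha_n+i\beta_n$ to the $i$-th argument of
$\Phi_n$. The lemma therefore shows that the discrepancy exceeds $\epsilon$ on a
proportion $O(\rho^m)$ of the parallelepiped $v^0+v([0,1]^r)$.

Translates of this parallelepiped tile $\R^r$, and the tiles that meet $[-1,1]^r$
lie in $[-2,2]^r$. Summing over these tiles gives the required bound.
\end{proof}

\subsection{Nets of tame curves}

Fix a formula in the language of $\R_{\exp}$ and a number $A\in\N$. The
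corresponding \emph{class} $\G$ consists of all curves in $G$ that are defined by
this formula, for some values of its parameters, and that for all large $t$ are
continuously differentiable with $\|g(t)\|,\|g'(t)\|\leq t^A$. There are countably
many classes. The structure $\R_{\exp}$ is o-minimal \cite{Wilkie96}, so definable
germs form a Hardy field, and in a Hardy field polynomial growth passes to
derivatives. Thus every tame curve belongs to some class.

We use the fact that a uniformly definable family of sets in an o-minimal
structure has finite Vapnik--Chervonenkis dimension \cite{Laskowski92}. By the
Sauer--Shelah lemma, such a family cuts out at most $C|E|^C$ subsets of any
non-empty finite set $E$, where $C$ depends only on the family.

\begin{Lemma}\label{lem_net}
For every class $\G$ there are $A_1\in\N$ and sets $\G_N\subset\G$ of curves defined
on $[N/4,8N]$, with $|\G_N|\leq N^{A_1}$, such that the following holds. For each
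$g\in\G$ and all large $N$ there is $g^*\in\G_N$ with
\[
\|g(t)g^*(t')^{-1}-I\|\leq1/N\qquad
\text{whenever }t,t'\in[N/4,8N]\text{ and }|t-t'|\leq N^{-A_1}.
\]
\end{Lemma}

\begin{proof}
Let $\eta=N^{-dA-2}$, and let $E$ be the set of points of $\eta\Z^2$ in
$[N/4,8N]\times[-(8N)^A,(8N)^A]$. Consider those $g\in\G$ that are continuously
differentiable and satisfy $\|g(t)\|,\|g'(t)\|\leq t^A$ on all of $[N/4,8N]$. Sort
them according to the $d^2$ sets $\{(t,y)\in E:y<g_{ij}(t)\}$. There are $N^{O(1)}$
possibilities, and we let $\G_N$ contain one representative of each.

If $g^*$ represents $g$, their entries differ by at most $\eta$ at each point of
$\eta\Z\cap[N/4,8N]$. By the bound on the derivatives,
$\|g(t)-g^*(t')\|=O(\eta N^A)$ when $|t-t'|\leq\eta$. Since $\det g^*=1$, we also
have $\|g^*(t')^{-1}\|=O(N^{(d-1)A})$. The product of these two bounds is
$O(N^{-2})$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_A}}

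If $x=b\Gamma$, then $g(t)x=g(t)b\Gamma$ and the curve $g(t)b$ is tame. So we may
take $x=\Gamma$. There are countably many classes and $C_c(X)$ is separable in the
uniform norm. It is therefore enough to treat one class $\G$ and one
$F\in C_c(X)$ with values in $[-1,1]$.

Choose $\delta\in(0,\theta)$, with $\theta-\delta>2/3$ if $S$ is the set of primes,
and put $H=N^{\theta-\delta}$. We use Proposition \ref{prop_shift} with $k=0$. There
is one test for each $g^*\in\G_N$ and each $\alpha\in N^{-A_1}\Z\cap[0,H]$, namely
\[
\Phi_n(y)=1_{[N/4,8N]}(y)F(g^*(y)\Gamma),\qquad\alpha_n=\alpha,\qquad\beta_n=0.
\]
Let $\omega$ satisfy the conclusion of the proposition. Let $g\in\G$ and write
$\Phi(y)=F(g(y)\Gamma)$. By Lemma \ref{lem_net} and \eqref{eq_uc},
\[
\sum_{n\in S\cap J}\Phi(\nu(n))=\sum_{n\in S\cap J}\Phi(\nu(n)+\alpha)+o(|S_N|),
\]
uniformly over all real $\alpha\in[0,H]$ and all intervals $J\subset[N,2N)$.

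The average over $\alpha\in[0,H]$ of the sum on the right is
$\int\Phi(y)p(y)\d y$, where
\[
p(y)=\frac1H\big|\{n\in S\cap J:y-H\leq\nu(n)\leq y\}\big|.
\]
Because $\nu'\to1$, it follows from \eqref{eq_short} that $p=O(|S_N|/N)$
everywhere, and that $p(y)=(1+o(1))|S_N|/N$ when $[y-H,y]\subset\nu(J)$. Also, $p$
vanishes outside $\nu(J)+[0,H]$. Since $H=o(N)$ and $\nu(t)=t+o(t)$, we obtain
\[
\sum_{n\in S\cap J}\Phi(\nu(n))=\frac{|S_N|}N\int_J\Phi(y)\d y+o(|S_N|).
\]

Fix a large $K$, and sum this over $J=[N,2N)\cap[1,M]$ for $M/K\leq N\leq M$. For
these $N$ we have $|S_N|/N\sim|S\cap[1,M]|/M$. The remaining range contributes
$O(1/K)$ to both averages in the theorem. Letting $M\to\infty$ and then
$K\to\infty$ completes the proof. \qed

\begin{Remark}
The number $r$ in the proof of Proposition \ref{prop_shift} depends only on $A$,
$k$ and $\delta$, and the coordinates $\omega_j$ with $j>r$ were arbitrary. So for
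a single class $\G$ we may set them equal to zero, and then $\nu$ is itself
logarithmico-exponential. One class suffices to cover the curves $u_{t^c}b$ for all
unipotent flows on $X$, all $b\in G$ and all $c$ in a bounded range.
\end{Remark}

\subsection{Proofs of Corollary \ref{cor_B} and Theorem \ref{thm_C}}

\begin{proof}[Proof of Corollary \ref{cor_B}]
The curve $P\circ f$ is tame. Put $\Psi(s)=F(P(s)x)-\int F\d\mu_{P,x}$. By Theorem
\ref{thm_A}, part (1) follows once we know that
$\int_{t_0}^M\Psi(f(t))\d t=o(M)$.

Let $\phi$ be the inverse function of $f$ and let $T=f(M)$. By L'H\^opital's rule,
$tf'(t)/f(t)$ has a positive limit, so $T\phi'(T)=O(M)$. The function $\phi''$ has
constant sign near infinity, and hence
\[
\int^Ts|\phi''(s)|\d s=|T\phi'(T)-\phi(T)|+O(1)=O(M).
\]
By Theorem \ref{thm_shah}, $\Psi_1(s)\coloneqq\int_0^s\Psi=o(s)$. Therefore
\[
\int_{t_0}^M\Psi(f(t))\d t=\Psi_1(T)\phi'(T)-\int^T\Psi_1(s)\phi''(s)\d s+O(1)=o(M).
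\]

For part (2), realize $G\times\R$ in $\SL_{d+2}(\R)$ with $\R$ unipotent. Apply
part (1) on $X\times\T$ to $P(t)=(u_t,t)$ and the point $(x,0)$. The bounded
function $\tilde F(y,s)=F(u_{-\{s\}}y)$ is continuous off $X\times\{0\}$. This set
is null for the limit measure, whose projection to $\T$ is Lebesgue measure. Since
$\tilde F(P(t)(x,0))=F(u_{\lfloor t\rfloor}x)$, the averages of
$F(u_{\lfloor f(\nu(n))\rfloor}x)$ converge to
\[
\lim_{T\to\infty}\frac1T\int_0^TF(u_{\lfloor t\rfloor}x)\d t
=\lim_{M\to\infty}\frac1M\sum_{n\leq M}F(u_nx).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_C}]
Fix $k$, integers $a$ and $b$, a rational $\delta\in(0,\theta)$, a class $\G$, and
$F\in C_c(X^{k+1})$ with values in $[-1,1]$. For $g^*\in\G_N$ and
$c^*\in N^{-1}\Z\cap[2-\theta+2\delta,1/\delta]$, let
\[
\Phi_n(y_0,\dots,y_k)=F\big((g^*(y_i)\Gamma)_{i=0}^k\big),\qquad
\alpha_n=\frac a{c^*n^{c^*-1}},\qquad\beta_n=\frac b{c^*n^{c^*-1}},
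\]
with $\Phi_n=0$ outside $[N/4,8N]^{k+1}$. For large $N$ these are tests at scale
$N$. Let $\omega$ satisfy Corollary \ref{cor_B}, as well as Proposition
\ref{prop_shift} with $S=\N$ for all these choices, where $F$ runs through a
countable dense set.

Now let $(u_t)$, $x=g_0\Gamma$ and $c$ be as in the theorem. Take a class containing
the tame curve $u_{t^c}g_0$. Take $\delta$ so small that $c$ is interior to
$[2-\theta+2\delta,1/\delta]$, and take $c^*$ within $1/N$ of $c$. For
$N\leq n<2N$ we have $n^{c-c^*}\to1$ and $\nu(n+i)/n\to1$. So the mean value theorem
gives
\[
\big(\nu(n+i)+\alpha_n+i\beta_n\big)^c=f(n+i)+a+ib+o(1).
\]
By Lemma \ref{lem_net} and \eqref{eq_uc}, every weak$^*$ limit point $\lambda$ of
the empirical measures of $(u_{f(n+i)}x)_{i=0}^k$ is thus invariant under
\begin{equation}\label{eq_inv}
u_a\times u_{a+b}\times\dots\times u_{a+kb}\qquad\text{for all }a,b\in\Z.
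\end{equation}
By Corollary \ref{cor_B}, each coordinate is equidistributed with respect to $\mu$.
Hence $\lambda$ is a probability measure all of whose marginals equal $\mu$.

We show by induction on $k$ that any such measure is $\mu^{\otimes(k+1)}$. The case
$k=0$ is trivial. The projection of $\lambda$ to the last $k$ coordinates has the
same invariance with $k-1$ in place of $k$, so it equals $\mu^{\otimes k}$. Taking
$(a,b)=(0,1)$ in \eqref{eq_inv}, we see that $\lambda$ is a joining of the identity
map on $(X,\mu)$ with $u_1\times\dots\times u_k$ on $(X^k,\mu^{\otimes k})$. The
latter is ergodic by weak mixing. An ergodic system is disjoint from an identity
map, so $\lambda$ is the product measure.

Thickness follows because $\mu^{\otimes(k+1)}(U^{k+1})>0$ for every $k$.
\end{proof}

\section{Sequences of subexponential growth}\label{sec_subexp}

\noindent\textit{\textbf{Outline of the proof:}}
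A range $[T,2T]$ may now contain very few of the times $\tau_n$, while the number of
distinguishable orbits is still a power of $T$. A union bound at a single scale
therefore fails. Instead we reveal the parameter and the starting point together,
a bounded number of digits at a time. With $r$ parameters, each step multiplies the
number of possibilities by about $K^{r+h}$, where $K$ is a large constant and $h$
depends only on $d$. By Lemma \ref{lem_main}, a scale at which invariance fails
saves a factor $K^{r/4}$. If such scales are frequent, too few parameters survive
to fill a set of positive measure.

\subsection{Counting exceptional parameters}

Let $\theta=1$, and let $X$, $(u_t)$ and $(\tau_n)$ be as in Theorem \ref{thm_D}.
Fix $m\in\N$, put $r=2m$, and fix arbitrary $\omega_j\in[-1,1]$ for $j>r$. Define
$\nu_v$ for $v\in\R^r$ as in Section \ref{sec_poly}. Fix $\epsilon\in(0,1]$, a real
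number $|a|\leq1/2$ and $F\in C_c(X)$ with values in $[-1,1]$. Put
$\Psi=F\circ u_a-F$ and
\[
E_L(v,g)\coloneqq\sum_{n\,:\,L\leq W(n)<L+1}\Delta W(n)\,
\Psi\big(u_{\nu_v(\tau_n)}g\Gamma\big)\qquad(L\in\N,\ v\in\R^r,\ g\in G).
\]
Finally, let $h=4d^3+1$.

\begin{Proposition}\label{prop_scales}
For almost every $v\in[-1,1]^r$ and every $g\in G$, the set
$\{L\in\N:|E_L(v,g)|>\epsilon\}$ has upper density at most $2(h+1)/m$.
\end{Proposition}

We first describe the resolution at which $E_L$ sees $v$ and $g$. For $v\in\R^r$
define a polynomial $\Lambda_Lv$ by
\[
(\Lambda_Lv)(y)=e^LL^{-r}\sum_{j=1}^rv_j(L+y)^{r-j}.
\]
The linear map $\Lambda_L$ of $\R^r$ satisfies
\begin{equation}\label{eq_Lambda}
|\det\Lambda_L|=(e^LL^{-r})^r,\qquad
|\Lambda_{L+\ell}v|\leq r(1+\ell)^re^\ell|\Lambda_Lv|\qquad(\ell\in\N).
\end{equation}
The inequality holds because
$(\Lambda_{L+\ell}v)(y)=e^\ell\big(\tfrac L{L+\ell}\big)^r(\Lambda_Lv)(y+\ell)$.
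Moreover,
\begin{equation}\label{eq_time}
\nu_{v'+v}(e^{L+y})-\nu_{v'}(e^{L+y})=w_L(y)(\Lambda_Lv)(y),\qquad
w_L(y)\coloneqq e^y(1+y/L)^{-r},
\end{equation}
and $1/2\leq w_L\leq3$ on $[0,1]$ when $L\geq2r$.

For a $d\times d$ matrix $b$ put
\[
\|b\|_L\coloneqq\sup_{|t|\leq e^{L+2}}\|u_tbu_{-t}\|.
\]
This is a submultiplicative norm with $\|I\|_L=1$. The entries of $u_tbu_{-t}$ are
polynomials in $t$ of degree less than $2d$, so
\begin{equation}\label{eq_norm}
\|b\|_{L+\ell}\leq C_de^{2d\ell}\|b\|_L.
\end{equation}
An \emph{$L$-cell} is a set of the form
\[
\big\{(v,g)\in[-1,1]^r\times G:\ |\Lambda_L(v-v_0)|\leq1,\ \|gg_0^{-1}-I\|_L\leq1/2\big\},
\qquad v_0\in\R^r,\ g_0\in G.
\]

\begin{Lemma}\label{lem_cells}
There are $\ell,L_0\in\N$ such that for every $L\geq L_0$ and every $L$-cell
$\mathcal C$:
\begin{enumerate}
\item $\mathcal C$ can be covered by at most $e^{(r+h)\ell}$ many $(L+\ell)$-cells;
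\item $\mathcal C\cap\{|E_{L+\ell}|>\epsilon\}$ can be covered by at most
$e^{(r+h-m/2)\ell}$ many $(L+\ell)$-cells.
\end{enumerate}
\end{Lemma}

\begin{proof}
By \eqref{eq_uc} there is $\kappa\leq1/2$, the reciprocal of an integer, such that
$\sup_x|\Psi(bx)-\Psi(x)|\leq\epsilon/8$ whenever $b\in G$ satisfies
$\|b-I\|\leq\kappa$, or $b=u_t$ with $|t|\leq3r\kappa$. Constants $C$ below do not
depend on $\ell$, $L$ or $\mathcal C$. Write
\[
L'=L+\ell,\qquad R=\lceil2r(1+\ell)^re^\ell\rceil,\qquad\rho=R^{-1/2},
\]
\[
\sigma=\sum_{n\,:\,L'\leq W(n)<L'+1}\Delta W(n)\,\delta_{W(n)-L'}.
\]
Since $\Delta W(n)\to0$, for each $\ell$ we can choose $L_0\geq2r$ so that, for all
$L\geq L_0$, the measure $\sigma$ satisfies \eqref{eq_sigma} and has mass at most
$2$.

\smallskip\noindent\textit{The starting point.}
For $(v,g)\in\mathcal C$, the element $b=gg_0^{-1}$ satisfies
$\|b\|_L,\|b^{-1}\|_L\leq2$. By \eqref{eq_norm} we get
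$\|b\|_{L'},\|b^{-1}\|_{L'}\leq K\coloneqq2C_de^{2d\ell}$. Among these elements
choose a maximal set that is $(\kappa/K)$-separated for $\|\cdot\|_{L'}$. By
comparing volumes, it has at most $(1+2K^2/\kappa)^{d^2}\leq Ce^{4d^3\ell}$ members
$b^*$. Put $g^*=b^*g_0$. Since $g(g^*)^{-1}-I=(b-b^*)(b^*)^{-1}$, for each
$(v,g)\in\mathcal C$ there is a $g^*$ with
\begin{equation}\label{eq_gstar}
\|g(g^*)^{-1}-I\|_{L'}\leq\kappa.
\end{equation}

\smallskip\noindent\textit{The parameter.}
By \eqref{eq_Lambda}, the vectors $\Lambda_{L'}v$ with $(v,g)\in\mathcal C$ lie in a
cube $\Lambda_{L'}v^0+R[0,1]^r$. Divide it into $(R/\kappa)^r$ subcubes of side
$\kappa$. The points of $\mathcal C$ that correspond to a given subcube and a given
$g^*$ lie in one $L'$-cell. So $CR^re^{4d^3\ell}$ cells cover $\mathcal C$.

\smallskip\noindent\textit{The exceptional part.}
Let $(v,g)\in\mathcal C$ satisfy $|E_{L'}(v,g)|>\epsilon$, and let $g^*$ be as in
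\eqref{eq_gstar}. The times $t=\nu_v(\tau_n)$ that occur in $E_{L'}$ lie in
$[0,e^{L'+2}]$, and
\[
u_tg=\big(u_tg(g^*)^{-1}u_{-t}\big)u_tg^*.
\]
Hence $|E_{L'}(v,g^*)|>3\epsilon/4$. If $\Lambda_{L'}v'$ lies in the same subcube as
$\Lambda_{L'}v$, then by \eqref{eq_time} the times change by at most $3r\kappa$, and
so $|E_{L'}(v',g^*)|>\epsilon/2$.

For fixed $g^*$, write $\Lambda_{L'}(v'-v^0)=RQ$ with $Q\in[0,1]^r$. Apply Lemma
\ref{lem_main} with $k=0$ and, for $s=W(n)-L'$,
\[
Z_s=\{s\},\qquad h_s\equiv\frac a{Rw_{L'}(s)},\qquad
\Phi_s(Q)=F\big(u_{\nu_{v^0}(\tau_n)+Rw_{L'}(s)Q(s)}\,g^*\Gamma\big).
\]
We have $|h_s|\leq1/R=\rho^2$ and $\int D_s(Q)\d\sigma(s)=E_{L'}(v',g^*)$. Thus
$|E_{L'}(\cdot,g^*)|>\epsilon/2$ on a proportion at most $CR^{-m/2}$ of the cube.
By the previous paragraph, at most this proportion of the subcubes is needed. So
$CR^{r-m/2}e^{4d^3\ell}$ cells cover $\mathcal C\cap\{|E_{L'}|>\epsilon\}$.

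Since $R\leq C\ell^re^\ell$ and $h=4d^3+1$, both assertions hold once $\ell$ is
large enough.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_scales}]
Let $\gamma=2(h+1)/m$. Fix a compact set $G_0\subset G$ and an integer
$L\in[L_0,L_0+\ell)$. Finitely many $L$-cells cover $[-1,1]^r\times G_0$. For
$J\in\N$, let $\mathcal B_J$ be the set of $(v,g)\in[-1,1]^r\times G_0$ such that
$|E_{L+j\ell}(v,g)|>\epsilon$ for at least $\gamma J$ values of
$j\in\{1,\dots,J\}$.

There are at most $2^J$ possibilities for the set of these $j$. Applying Lemma
\ref{lem_cells} successively $J$ times, we cover $\mathcal B_J$ by at most
\[
C\,2^Je^{(r+h)\ell J-\gamma m\ell J/2}=C\,2^Je^{(r-1)\ell J}
\]
many $(L+J\ell)$-cells, with $C$ independent of $J$. By \eqref{eq_Lambda}, the
projection of each of them to $\R^r$ has measure at most $CJ^{r^2}e^{-r\ell J}$.
The projection of $\mathcal B_J$ therefore has outer measure at most
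$CJ^{r^2}(2/e)^J$, which is summable in $J$.

So almost every $v$ lies in only finitely many of these projections. It remains to
let $L$ run through its $\ell$ values and to exhaust $G$ by countably many compact
sets.
\end{proof}

\subsection{Proofs of Theorem \ref{thm_D} and Corollary \ref{cor_E}}

\begin{proof}[Proof of Theorem \ref{thm_D}]
Apply Proposition \ref{prop_scales} and Fubini's theorem for all $m\in\N$, all
rational $\epsilon$ and $a$, and all $F$ in a countable dense set. Since $m$ is
arbitrary, we find that for almost every $\omega$ and every $g$, the set
$\{L:|E_L|>\epsilon\}$ has density zero. Hence, with $x=g\Gamma$,
\[
\int(F\circ u_a-F)\d\lambda_{N,x}=\frac1{W(N)}\Big(\sum_{L\leq W(N)}E_L+O(1)\Big)\to0.
\]
So every limit point of $\lambda_{N,x}$ is invariant under $u_a$ for rational
$|a|\leq1/2$, and therefore under the whole flow.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_E}]
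Part (1) follows from Theorem \ref{thm_D}, because the horocycle flow on a compact
quotient is uniquely ergodic \cite{Furstenberg73}.

For part (2), note that the map $u_{1/2}$ is also uniquely ergodic. Indeed, if it
preserves a probability measure $\lambda$, then
$2\int_0^{1/2}(u_t)_*\lambda\d t=\mu$. The flow is mixing, so $\mu$ is ergodic for
$u_{1/2}$, and this forces $\lambda=\mu$.

Let $U$ be a non-empty member of a countable base of $X$. Let $\phi\geq0$ be
continuous and supported in $U$, with $\int\phi\d\mu=1$. For large $M$, the function
\[
\phi-\frac1M\sum_{i=0}^{M-1}\phi\circ u_{i/2}
\]
is at most $-1/2$ outside $U$, and it has the form $F\circ u_{1/2}-F$ with $F$
continuous. After rescaling, we may assume that $|F|\leq1$ and that
$F\circ u_{1/2}-F\leq-2\epsilon$ outside $U$, for some $\epsilon>0$. If the points
$u_{\nu_v(\tau_n)}g\Gamma$ all avoid $U$, then $E_L(v,g)<-\epsilon$ for all large
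$L$. For almost every $v$, Proposition \ref{prop_scales} rules this out as soon as
$m>2(h+1)$. Here $d=2$, so $r=2m$ is an absolute constant.

For part (3), consider the group of maps
$(y,\xi)\mapsto(y+t\xi+y_0,\xi+\xi_0)$ of $\T\times\R$, with $t,y_0,\xi_0\in\R$. They
define a transitive action of the Heisenberg group. Apply Theorem \ref{thm_D} to
the unipotent flow $(y,\xi)\mapsto(y+t\xi,\xi)$. For $\xi\neq0$, its only invariant
probability measure on the circle $\T\times\{\xi\}$ is Lebesgue measure. So for
almost every $\omega$, the Riesz means of $e^{2\pi i\xi\nu(\tau_n)}$ tend to $0$ for
all $\xi\neq0$.

Let $\alpha\in\R\setminus\Z$ and write
$e^{2\pi i\alpha\lfloor y\rfloor}=e^{2\pi i\alpha y}e^{-2\pi i\alpha\{y\}}$. The
sequence $\nu(\tau_n)$ is uniformly distributed modulo $1$ for our Riesz means. We
may thus replace the Riemann integrable factor $e^{-2\pi i\alpha\{y\}}$ by a
trigonometric polynomial, with an arbitrarily small error. Only the frequencies
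$\xi\in\alpha+\Z$ then occur, so the Riesz means of
$e^{2\pi i\alpha\lfloor\nu(\tau_n)\rfloor}$ tend to $0$. The spectral theorem
finishes the proof.
\end{proof}

\appendix
\section{A counterexample at integer times}\label{sec_app}

Shah \cite{Shah94} asked whether Theorem \ref{thm_shah} has an analogue at integer
points. Simple examples on the circle show that finitely many components must be
allowed. The next proposition shows that this is not enough for general $G$. The
example uses a compact factor, so it has no bearing on the conjecture for
horocycle flows.

\begin{Proposition}
There are a lattice $\Gamma$ in $G=\SL_2(\R)\times\SO(3)$ and a polynomial curve $P$
in $G$ such that the closure of $\{P(n)\Gamma:n\in\N\}$ is not a finite union of
orbits of closed subgroups of $G$.
\end{Proposition}

\begin{proof}
Let $A_t=\left(\begin{smallmatrix}1&2t\\0&1\end{smallmatrix}\right)$ and
$B_t=\left(\begin{smallmatrix}1&0\\2t&1\end{smallmatrix}\right)$. The matrices $A_1$
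and $B_1$ freely generate a subgroup $\Gamma_0$ of finite index in $\SL_2(\Z)$. Let
$K_1,K_2\subset\SO(3)$ be the groups of rotations about two different axes. Let
$R_1\in K_1$ and $R_2\in K_2$ have angles $2\pi\sqrt2$ and $2\pi\sqrt3$. Define a
homomorphism $\chi\colon\Gamma_0\to\SO(3)$ by $\chi(A_1)=R_1$ and $\chi(B_1)=R_2$.
Its graph $\Gamma$ is a lattice in $G$.

Put $P(t)=(A_tB_t,I)$. For $n\in\N$ we have
\[
P(n)\Gamma=(I,R_2^{-n}R_1^{-n})\Gamma.
\]
The map $b\mapsto(I,b)\Gamma$ embeds $\SO(3)$ in $G/\Gamma$ as a fibre over
$\SL_2(\R)/\Gamma_0$. By Kronecker's theorem, the closure in question is the image
of the two-dimensional torus $K_2K_1$.

Suppose that it is a finite union of orbits of closed subgroups. Stabilizers are
discrete, so one of these subgroups, say $H$, has dimension two. Its orbit stays in
the fibre, so the projection of the identity component $H^\circ$ to $\SL_2(\R)$
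lies in $\Gamma_0$ and is trivial. Thus $H^\circ$ is a two-dimensional subgroup of
$\SO(3)$, and no such subgroup exists.
\end{proof}

In this example the sequence $P(n)\Gamma$ stays in one fibre, while the support
$\overline{P(\R)\Gamma}$ of $\mu_{P,\Gamma}$ does not. Hence Theorem \ref{thm_A} and
Corollary \ref{cor_B}(1) are false for $\omega=0$.

\end{document}
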